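\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kk}{{\bf k}}
\newcommand{\NN}{{\bf N}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\hat 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\title{{\bf Homomorphisms and monodromy classes of $A$-hypergeometric systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saito classified the $A$-hypergeometric systems $M_A(\beta)$ up to
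$D$-isomorphism by certain finite sets $E_\tau(\beta)$. We strengthen his
theorem in two ways, for every $A$ and all parameters. First, we determine all
homomorphisms between two systems in terms of squarefree monomial ideals.
Second, we give a necessary and sufficient condition, in finite-dimensional
linear algebra, for two systems to be isomorphic over the field of rational
functions. In the regular case this classifies their monodromy
representations. We illustrate the results in the normal case and in the
simplicial case, where the condition becomes combinatorial.
\end{abstract}

\section{Introduction}

Let $M_A(\beta)$ be the $A$-hypergeometric system of Gel'fand, Kapranov and
Zelevinskii \cite{GZK}. When $A$ lies in a hyperplane off the origin, Saito
\cite{Saito} attached a finite set $E_\tau(\beta)$ to each face $\tau$ of the
cone over $A$, and proved that these sets classify the systems up to
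$D$-isomorphism. Saito and Traves \cite{ST} removed the hyperplane condition.
Saito later showed that all endomorphisms of $M_A(\beta)$ are scalars
\cite{Saito07} and found its irreducible quotients \cite{Saito11}. Reichelt
\cite[Proposition 1.15]{Reichelt} proved a rigidity statement for the
homomorphisms given by monomials in the $\partial_j$, and Nakayama and
Takayama \cite{NT} gave algorithms for the isomorphism classes. As for the
monodromy, its reducibility was characterized by Beukers \cite{Beukers} and by
Schulze and Walther \cite{SW}, following Walther \cite{Walther}.

The purpose of this paper is to answer two questions which, to our knowledge,
this work leaves open. What are the homomorphisms between two systems that are
not isomorphic? When do two resonant systems have the same monodromy? We do
not assume that $A$ is homogeneous, pointed, normal or Cohen--Macaulay.

In Section 2 we state the answers. Theorem \ref{thm:hom} computes
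$\Hom_D(M_A(\beta),M_A(\beta'))$, and contains Saito's theorem. The dimension
of this space is unbounded already in three parameters, and its elements need
not come from contiguity operators. Theorem \ref{thm:gen} attaches to $\beta$
an explicit finite-dimensional module $V(\beta)$ which classifies
$M_A(\beta)$ over the field of rational functions.

Section 3 is devoted to the commutative algebra that we need. In Section 4 we
study the weight spaces of $M_A(\beta)$ and prove Theorem \ref{thm:hom}. In
Section 5 we prove Theorem \ref{thm:gen} and give a condition under which an
element of $E_\tau(\beta)$ can be read from the monodromy. Sections 6 and 7
treat the normal case and the simplicial case. For a monomial curve, Saito's
five classes of integral parameters give only four monodromy representations.

Several ideas are borrowed. The study of weight spaces follows
\cite{MVdB,Saito,Saito07}. Our labelled modules are a form of the flabby
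sheaves on fans of \cite{BBFK,BrL}. Braden and Lunts \cite{BL} related such
sheaves to perverse sheaves on normal toric varieties, and this guided our
approach, although we do not use their results. Face rings of triangulations
and their twisted sectors were used to describe hypergeometric series by
Stienstra \cite{Stienstra} and by Borisov and Horja \cite{BH}.

\section{Main theorems}

Let $\kk$ be a field of characteristic zero. The spaces of homomorphisms below
commute with extension of scalars, so we take $\kk$ algebraically closed. Let
$A=\{a_1,\dots,a_n\}\subset\ZZ^d\setminus\{0\}$ span $\QQ^d$; we also regard
$A$ as a matrix $(a_{ij})$. Let $D=\kk\langle x,\partial\rangle$ be the Weyl
algebra in $n$ variables, and put
$$
\theta_j=x_j\partial_j,\qquad s_i=\sum_j a_{ij}\theta_j,\qquad
I_A=\langle\partial^u-\partial^{u'}\mid Au=Au'\rangle\subset\kk[\partial].
$$
For $\beta\in\kk^d$ we have
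$M_A(\beta)=D/(DI_A+\sum_iD(s_i-\beta_i))$. This module is holonomic
\cite[Theorem 3.9]{Adolphson}.

We identify a face of the cone $\QQ_{\ge0}A$ with the set of indices $j$ such
that $a_j$ lies on it. For $\sigma\subset\{1,\dots,n\}$, let
$\NN\sigma,\ZZ\sigma,\kk\sigma$ be the spans of the $a_j$ with $j\in\sigma$,
and let $\bar\sigma$ be the smallest face containing $\sigma$. The vector
$\sum_{j\in\sigma}a_j$ lies in the relative interior of $\bar\sigma$, and
therefore
\begin{equation}\label{eq:interior}
\NN\bar\sigma-\NN\sigma=\ZZ\bar\sigma .
\end{equation}
For each face $\tau$ we fix a rational linear form $F_\tau$ with
$F_\tau(a_j)=0$ for $j\in\tau$ and $F_\tau(a_j)>0$ for $j\notin\tau$.

Fix a class $\Omega\in\kk^d/\ZZ A$. Let $\Pi$ be the set of pairs
$v=(\tau,\lambda)$, where $\tau$ is a face and $\lambda$ is a coset of
$\ZZ\tau$ contained in $\kk\tau\cap\Omega$. This is a finite set. We order it
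by inclusion in both entries, and denote its largest element by $\one$. Put
$$
v\vee\sigma=(\rho,\lambda+\ZZ\rho),\qquad\text{where }
\rho=\overline{\tau\cup\sigma}.
$$
We write $v\vee j$ for $v\vee\{j\}$, and $v\vee u$ for $v\vee\supp u$ when $u$
is a vector. For $\beta\in\Omega$, Saito's sets $E_\tau(\beta)$ are the fibres
over the faces of the upper set
$$
E(\beta)=\{(\tau,\lambda)\in\Pi\mid \beta-\lambda\subset\NN A+\ZZ\tau\}.
$$

Put $R=\kk[\theta_1,\dots,\theta_n]$ and $B=\kk[s_1,\dots,s_d]\subset R$, and
let $\mm=\langle s_1,\dots,s_d\rangle\subset B$. Let $L\subset\kk^n$ be the
kernel of $A$, so that $R/\mm R=\kk[L]$. For $v=(\tau,\lambda)$, let $L_v$
consist of the elements of $L$ supported in $\tau$. For $l\in L$ put
$\delta_l=\sum_jl_j\,\partial/\partial\theta_j$. Define
$$
J_v(\beta)=\langle\theta^u\mid v\vee u\in E(\beta)\rangle\subset R,
\qquad W_v(\beta)=J_v(\beta)/\mm J_v(\beta).
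$$
The ideal $J_v(\beta)$ is generated by squarefree monomials in the variables
outside $\tau$. Hence $\delta_l$ acts on $W_v(\beta)$ for $l\in L_v$. For
$v\le w$, the inclusion $J_v(\beta)\subset J_w(\beta)$ induces a map
$\iota:W_v(\beta)\to W_w(\beta)$.

\begin{theorem}\label{thm:hom}
Let $\beta\in\Omega$. If $\beta'\notin\Omega$, then
$\Hom_D(M_A(\beta),M_A(\beta'))=0$. If $\beta'\in\Omega$, then
$\Hom_D(M_A(\beta),M_A(\beta'))$ is isomorphic to the space of families
$(f_v)_{v\in E(\beta)}$ with $f_v\in W_v(\beta')$ such that
\begin{equation}\label{eq:family}
\iota f_v=f_w\quad(v\le w),\qquad \delta_lf_v=0\quad(l\in L_v).
\end{equation}
In such a family every $f_v$ has degree at most $d$.
\end{theorem}

The second theorem needs some definitions. A {\it labelled module} is a graded
$B$-module $Y$ with a homogeneous $\kk$-basis whose elements carry labels in
$\Pi$. We require that, for each upper set $P\subset\Pi$, the span $Y(P)$ of
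the basis elements with label in $P$ is a $B$-submodule. A {\it morphism}
$Y\to Y'$ is a $B$-linear map that sends $Y(P)$ into $Y'(P)$ for all $P$. Let
$R_v$ be $R$ with the label $v\vee u$ on $\theta^u$. Thus
$J_v(\beta)=R_v(E(\beta))$.

Let $T$ be a triangulation of the cone whose simplices are subsets of $A$. For
$v=(\tau,\lambda)$ and $\sigma\in T$ with $\bar\sigma=\tau$, define the
labelled module
$$
Y_{\sigma,v}=R_v/\langle\theta^u\mid\sigma\cup\supp u\notin T\rangle .
$$
It is the face ring of the star of $\sigma$.

We now choose $T$ by triangulating those faces of the convex hull of
$A\cup\{0\}$ which do not contain $0$. If $A$ is homogeneous, that is, lies in
a hyperplane off the origin, any triangulation of $A$ will do. A {\it sector}
is an element $\xi\in(\kk/\ZZ)^n$ whose support $\sigma$ belongs to $T$ and
which satisfies $\sum_{j\in\sigma}\xi_ja_j\in\Omega$. There are finitely many
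sectors. Put
$$
v_\xi=\Bigl(\bar\sigma,\ \sum_{j\in\sigma}\xi_ja_j+\ZZ\bar\sigma\Bigr),\qquad
Y_\xi=Y_{\sigma,v_\xi},\qquad Y=\bigoplus_\xi Y_\xi .
$$
Let $\Lambda$ be the algebra of all morphisms $Y\to Y$. For $\beta\in\Omega$
define the $\Lambda$-module
$$
V(\beta)=Y(E(\beta))/\mm Y(E(\beta)).
$$

Put $K=\kk(x)$ and $N^K=K\otimes_{\kk[x]}N$ for a $D$-module $N$. This is a
module over $D^K=K\langle\partial\rangle$, and $\rank N=\dim_KN^K$.

\begin{theorem}\label{thm:gen}
For $\beta,\beta'\in\Omega$ we have $\dim V(\beta)=\rank M_A(\beta)$ and
$$
\Hom_{D^K}(M_A(\beta)^K,M_A(\beta')^K)\simeq\Hom_\Lambda(V(\beta),V(\beta')),
$$
compatibly with composition. For arbitrary $\beta,\beta'\in\kk^d$, the modules
$M_A(\beta)^K$ and $M_A(\beta')^K$ are isomorphic if and only if
$\beta-\beta'\in\ZZ A$ and $V(\beta)\simeq V(\beta')$ as $\Lambda$-modules.
\end{theorem}

If $\kk={\bf C}$ and $A$ is homogeneous, the systems are regular \cite{Hotta}.
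By \cite{Deligne}, an isomorphism over $K$ is then the same as an isomorphism
of monodromy representations on a common nonsingular locus.

The criterion is a finite one. By Lemma \ref{lem:free} below, $Y$ is a free
$B$-module of finite rank and every $Y(P)$ is generated in degrees at most
$d$. So only the components of $\Lambda$ of degrees $-d,\dots,d$ act on
$V(\beta)$. Each of them is the solution space of finitely many linear
equations over $\QQ$.

\medskip
\pf Here we treat the case $\beta-\beta'\notin\ZZ A$ of both theorems. The
other cases are proved in Sections 4 and 5.

The module $M_A(\beta')$ is a direct sum of joint eigenspaces of
$s_1,\dots,s_d$ with eigenvalues in $\beta'+\ZZ A$. The generator of
$M_A(\beta)$ has eigenvalue $\beta$, so there is no nonzero homomorphism.

Suppose that $0\ne f\in M_A(\beta')^K$ has eigenvalue $\beta$. The
$g\in\kk[x]$ for which $gf$ comes from $M_A(\beta')$ form a nonzero ideal
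stable under the $s_i$. This ideal contains an eigenvector $g$, whose
eigenvalue lies in $\ZZ A$. Then $gf$ is an eigenvector with eigenvalue in
$\beta+\ZZ A$, which is impossible. Hence there is no nonzero homomorphism
over $K$ either. Finally $M_A(\beta)^K\ne0$, by the rank formula of the
theorem and Nakayama's lemma.
\qed

\begin{example}\label{ex:polytope}\rm
Let $A$ be homogeneous and equal to the vertex set of a simplicial polytope
$Q$ of dimension $d-1\ge1$. Let $-\beta'\in\ZZ A$ lie in the interior of the
cone. We claim that
$$
\dim\Hom_D(M_A(0),M_A(\beta'))=h_{\lfloor(d-1)/2\rfloor}(Q).
$$
Put $o=(\emptyset,\{0\})$. Then $E(0)=\{v\mid v\ge o\}$ and
$E(\beta')=\{\one\}$, and $J=J_o(\beta')$ is the Stanley--Reisner ideal of the
boundary of $Q$. A family is determined by $f_o$. Since $L_v=0$ for
$v\ne\one$, the only condition is that the image of $f_o$ in $\kk[L]$ be
constant, and hence zero. So the space of families is
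$$
\ker(J/\mm J\to R/\mm R)={\rm Tor}^B_1(R/J,\kk).
$$
Choose coordinates in which $s_1=\sum_j\theta_j$ and $s_2,\dots,s_d$ come from
linear forms vanishing at an interior point of $Q$. Then $s_2,\dots,s_d$ is a
regular sequence on $R/J$, and the Tor group is the kernel of $s_1$ on the
quotient. The claim follows from the hard Lefschetz theorem
\cite[Section III.1]{Stanley}.

For an $n$-gon the dimension is $n-2$. For the Gauss system, with
$a_1+a_3=a_2+a_4=-\beta'$, there is a basis in degrees $2$ and $3$. Its first
element is right multiplication by $x_1x_3-x_2x_4$. By
\cite[Proposition 4.1]{Saito}, a contiguity operator gives an $f_o$
represented by an element of $B\cap J$. Such an element is divisible by the
four facet forms, so it has no terms of degree less than $4$. Here, therefore,
every contiguity operator induces the zero map.
\end{example}

\section{Labelled modules}

Let $X$ be a labelled module. For a lower set $Q\subset\Pi$ put
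$X_Q=X/X(\Pi\setminus Q)$. We use the abbreviations $X(\ge z)$, $X(>z)$,
$X_{\le z}$ and $X_{<z}$, and put
$$
X^z=X(\ge z)/X(>z)=\ker(X_{\le z}\to X_{<z}).
$$
For a face $\tau$, let $B_\tau$ be the image of $B$ in
$\kk[\theta_\tau]=R/\langle\theta_j\mid j\notin\tau\rangle$. It is the ring of
polynomial functions on $\kk\tau$.

The following morphisms will be called {\it elementary}:
\begin{itemize}
\item the identity map $\iota:R_v\to R_{v\vee j}$;
\item multiplication by $\theta_j$, written $\mu_j:R_{v\vee j}\to R_v$;
\item the derivation $\delta_l:R_v\to R_v$, for $l\in L_v$.
\end{itemize}
Their composites include the identity map $\iota:R_v\to R_w$ for $v\le w$,
multiplication by $\theta^u$ as a map $\mu^u:R_{v\vee u}\to R_v$, and
multiplication by any monomial on $R_v$.

\begin{lemma}\label{lem:dense}
Every morphism $\varphi:R_v\to R_w$ is a linear combination, possibly
infinite, of composites of elementary morphisms, in which only finitely many
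terms are nonzero on any given polynomial.
\end{lemma}

\pf We use induction on an upper set $P$ with $\varphi(R_v)\subset R_w(P)$.
If $P$ is empty, then $\varphi=0$. Otherwise let $z=(\tau,\lambda)$ be minimal
in $P$, and consider
$$
\bar\varphi:R_v\to R_w(P)/R_w(P\setminus\{z\})=R_w^z .
$$
The target is the ideal $G$ of $\kk[\theta_\tau]$ spanned by the $\theta^u$
with $w\vee u=z$. The map $\bar\varphi$ kills every monomial whose label is
not $\le z$. So either $\bar\varphi=0$, and we may remove $z$ from $P$, or
$v\le z$ and $\bar\varphi$ factors through a $B_\tau$-linear map
$\kk[\theta_\tau]\to G$.

In the second case, take a basis $l_1,\dots,l_r$ of $L_z$ and dual linear
forms $t_1,\dots,t_r$. Then $\kk[\theta_\tau]=B_\tau[t_1,\dots,t_r]$ and
$\delta_{l_i}=\partial/\partial t_i$. Solving recursively on the monomials
$t^\alpha$, we can write $\bar\varphi=\sum_\alpha g_\alpha\delta^\alpha$ with
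$g_\alpha\in G$. The same sum defines a morphism $R_v\to R_z\to R_w$ of the
required form. Subtracting it from $\varphi$ replaces $P$ by
$P\setminus\{z\}$.
\qed

In the next two lemmas $T$ is any triangulation of the cone whose simplices
are subsets of $A$.

\begin{lemma}\label{lem:free}
Let $X=Y_{\sigma,v}$ and $z=(\tau,\lambda)\ge v$. Then $X_{\le z}$ and $X^z$
are free $B_\tau$-modules generated in degrees at most $d$. The rank of each
is the number of maximal simplices of $T|_\tau$ that contain $\sigma$.
Consequently every $X(P)$ is generated over $B$ in degrees at most $d$.
\end{lemma}

\pf Let $\Sigma$ be the link of $\sigma$ in $T|_\tau$. It is a ball or a
sphere, and $X_{\le z}=\kk[\theta_\sigma]\otimes\kk[\Sigma]$. The submodule
$X^z$ is obtained by replacing $\kk[\Sigma]$ with its ideal spanned by the
monomials supported on interior faces.

By theorems of Reisner and Hochster, $\kk[\Sigma]$ is Cohen--Macaulay and this
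ideal is its canonical module \cite[Sections II.4 and II.7]{Stanley}. Each
maximal simplex of $T|_\tau$ is a basis of $\kk\tau$, so $X_{\le z}$ is finite
over $B_\tau$. Thus both modules are maximal Cohen--Macaulay over the
polynomial ring $B_\tau$, and hence free. Their Hilbert series have the form
$h(t)/(1-t)^{\dim\tau}$, where $\deg h\le\dim\tau$ and $h(1)$ is the stated
number of simplices. Finally, $X(P)$ has a filtration with quotients $X^z$,
$z\in P$.
\qed

\begin{lemma}\label{lem:split}
The projection $\pi:R_v\to X=Y_{\sigma,v}$ has a section which is a morphism
and preserves degrees.
\end{lemma}

\pf By induction on a lower set $Q$, we construct a graded $B$-linear section
$X_Q\to(R_v)_Q$ that sends each basis element of label $w$ to a combination of
basis elements of labels $\ge w$.

Let $z=(\tau,\lambda)$ be maximal in $Q$, and let $\psi$ be such a section for
$Q'=Q\setminus\{z\}$. It induces a section $X_{<z}\to(R_v)_{<z}$. The module
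$X_{\le z}$ is zero or free over $B_\tau$; choose a homogeneous basis. For
each $b$ in this basis, choose a homogeneous preimage in $(R_v)_{\le z}$ whose
class in $(R_v)_{<z}$ is $\psi(b)$. This is possible because $\pi$ maps
$R_v^z$ onto $X^z$. We obtain a section over $X_{\le z}$ compatible with
$\psi$.

Since $(R_v)_Q$ is the fibre product of $(R_v)_{Q'}$ and $(R_v)_{\le z}$ over
$(R_v)_{<z}$, the two sections glue. The new component has label $z$, and it
vanishes on basis elements whose label is not $\le z$. So the condition on
labels persists.
\qed

Every morphism $R_v\to R_w$ induces a map $W_v(\beta)\to W_w(\beta)$. Thus
$W(\beta)=(W_v(\beta))_{v\in\Pi}$ is a linear functor on the category whose
objects are the $R_v$. A subquotient of a finite direct sum of such functors
will be called a {\it system}. By Lemma \ref{lem:dense}, a family of subspaces
is a subsystem as soon as it is stable under the elementary morphisms.
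Likewise, a family of linear maps between two systems is a morphism as soon as
it commutes with the elementary morphisms.

Each component $U_v$ of a system $U$ is a finitely generated $\kk[L]$-module.
We write $(U_v)_l$ for its localization at a point $l\in L$. For $l\in L_v$,
the operator $\delta_l$ is locally nilpotent on $U_v$, and $e^{\delta_l}$ is
translation by $l$.

\section{Weight spaces}

Let $\beta\in\Omega$ and $M=M_A(\beta)$. For $\gamma\in\Omega$, let $M_\gamma$
be the joint eigenspace of $s_1,\dots,s_d$ with eigenvalue $\gamma$. Put
$[\theta]_u=\prod_j\theta_j(\theta_j-1)\cdots(\theta_j-u_j+1)$, and let
$I_\gamma\subset R$ be the span of the $[\theta]_u$ with
$\beta-\gamma+Au\in\NN A$. It is an ideal, because
$\theta_j[\theta]_u=[\theta]_{u+e_j}+u_j[\theta]_u$. The following description
is essentially that of \cite[Section 5]{Saito07}.

\begin{lemma}\label{lem:weights}
We have $M_\gamma=I_\gamma/\langle s-\gamma\rangle I_\gamma$ as $R$-modules.
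The maps $\partial_j:M_\gamma\to M_{\gamma-a_j}$ and
$x_j:M_{\gamma-a_j}\to M_\gamma$ are $f\mapsto f(\theta+e_j)$ and
$f\mapsto\theta_jf(\theta-e_j)$.
\end{lemma}

\pf The module $D/DI_A$ has the basis $x^u\partial^\alpha$ with $u\in\NN^n$
and $\alpha\in\NN A$. Send $x^u\partial^\alpha$ to $[\theta]_u\in I_\gamma$,
where $\gamma=\beta+Au-\alpha$. This identifies $D/DI_A$ with
$\bigoplus_\gamma I_\gamma$. The formulas for $\partial_j$ and $x_j$ follow
from
$$
[\theta+e_j]_u=[\theta]_u+u_j[\theta]_{u-e_j},\qquad
[\theta]_{u+e_j}=\theta_j[\theta-e_j]_u .
$$
Finally,
$x^u\partial^\alpha(s_i-\beta_i)=(s_i-\gamma_i)x^u\partial^\alpha$.
\qed

For $q\in\kk^n$ with $Aq\in\Omega$, put
$$
\sigma(q)=\{j\mid q_j\notin\NN\},\qquad \tau(q)=\overline{\sigma(q)},\qquad
v(q)=\Bigl(\tau(q),\sum_{j\in\tau(q)}q_ja_j+\ZZ\tau(q)\Bigr)\in\Pi .
$$
Let $M_{(q)}$ be the localization of the $R$-module $M_{Aq}$ at $q$. The image
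of an element in $M_{(q)}$ is its {\it germ} at $q$.

\begin{lemma}\label{lem:germ}
The substitution $f\mapsto f(\theta+q)$ identifies the localization of
$I_{Aq}$ at $q$ with that of $J_{v(q)}(\beta)$ at $0$. Hence it identifies
$M_{(q)}$ with $(W_{v(q)}(\beta))_0$.
\end{lemma}

\pf Up to a unit at $q$, the polynomial $[\theta]_u$ is the product of the
$\theta_j-q_j$ over the $j\notin\sigma(q)$ with $q_j<u_j$. So the localized
ideal is generated by squarefree monomials in these linear forms.

Let $\eta$ be disjoint from $\sigma(q)$, and put $\rho=\eta\cup\sigma(q)$. The
product over $\eta$ lies in the localized ideal exactly when
$\beta-Aq+Au\in\NN A$ for some $u\in\NN^n$ with $u_j\le q_j$ for all
$j\notin\rho$. We may take $u_j=q_j$ for these $j$. By (\ref{eq:interior}),
the condition becomes
$$
\beta-\sum_{j\in\rho}q_ja_j\in\NN A-\NN\rho=\NN A+\ZZ\bar\rho .
$$
This says that $v(q)\vee\eta\in E(\beta)$.
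\qed

Under these identifications, the action on germs is as follows.
\begin{itemize}
\item[(G1)] If $q_j\ne0$, then $v(q-e_j)=v(q)$. The map
$\partial_j:M_{(q)}\to M_{(q-e_j)}$ is the identity, and $x_j$ in the opposite
direction is multiplication by the unit $\theta_j+q_j$.
\item[(G2)] If $q_j=0$, then $v(q-e_j)=v(q)\vee j$. The map $\partial_j$ is
$\iota$, and $x_j$ is $\mu_j$.
\end{itemize}

Let $v=(\tau,\lambda)$. We call $\gamma\in\lambda$ {\it $v$-deep} if
$F_\rho(\gamma)\notin\QQ_{\ge0}$ for every face $\rho\not\supset\tau$. Such
weights exist: subtract a large multiple of $\sum_{j\in\tau}a_j$ from any
element of $\lambda$. A point $p\in\kk^n$ is {\it $v$-deep} if it is supported
in $\tau$ and $Ap$ is $v$-deep.

Two facts follow by applying the forms $F_\rho$. If $\gamma$ is $v$-deep, then
$E(\gamma)=\{w\mid w\ge v\}$. If $p$ is $v$-deep, then $p-e_j$ is
$(v\vee j)$-deep for every $j$.

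\begin{lemma}\label{lem:deep}
Let $p$ be $v$-deep. Then $f\mapsto f(\theta+p)$ induces an isomorphism
$\phi_p:M_{Ap}\to W_v(\beta)$. For $l\in L$ we have $v(p+l)=v\vee l$, and the
germ of $\phi_p^{-1}(g)$ at $p+l$ is $e^{\delta_l}\iota g$. Moreover,
\begin{equation}\label{eq:ops}
\phi_{p-e_j}\partial_j=\iota\phi_p,\qquad
\phi_px_j=(\theta_j+p_j)\phi_{p-e_j},\qquad
\phi_{p+l}=e^{\delta_l}\phi_p\quad(l\in L_v).
\end{equation}
\end{lemma}

\pf Put $\gamma=Ap$, $q=p+l$ and $\rho=\tau(q)$. Then
$F_\rho(\gamma)=\sum_{j\notin\rho}q_jF_\rho(a_j)$ lies in $\QQ_{\ge0}$. Hence
$\rho\supset\tau$, so $F_\rho(\gamma)=0$, and $q$ is supported in $\rho$. This
gives $v(q)=v\vee q=v\vee l$.

If $\beta-\gamma+Au\in\NN A$, then $v\vee u\in E(\beta)$. Therefore
$I_\gamma\subset J_v(\beta)$. Localized at $q$, the ideal $J_v(\beta)$ agrees
with $J_{v\vee q}(\beta)$, which is invariant under translation by $q$. By
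Lemma \ref{lem:germ}, the inclusion $I_\gamma\subset J_v(\beta)$ is thus an
equality at every $q$ with $Aq=\gamma$. It follows that
$M_\gamma=J_v(\beta)/\langle s-\gamma\rangle J_v(\beta)$. Translation by $p$
preserves $J_v(\beta)$ and gives $\phi_p$. The formulas follow from the
definitions and Lemma \ref{lem:weights}.
\qed

These identifications extend to finite direct sums.

\begin{proposition}\label{prop:sub}
Let $M=\bigoplus_iM_A(\beta^{(i)})$ and $W=\bigoplus_iW(\beta^{(i)})$ be
finite sums with $\beta^{(i)}\in\Omega$. For a $D$-submodule $N\subset M$, the
subspace $U_v=\phi_p(N_{Ap})$ does not depend on the $v$-deep point $p$. The
map $N\mapsto U=(U_v)$ is an isomorphism from the lattice of submodules of $M$
to the lattice of subsystems of $W$.
\end{proposition}

\pf Write $U^p=\phi_p(N_{Ap})$. It is an $R$-submodule of $W_v$.

{\it Step 1.} Fix $v=(\tau,\lambda)$ and a $v$-deep point $p_0$. By
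(\ref{eq:ops}), $U^{p_0-u}$ increases with $u\in\NN^\tau$. Since $W_v$ is
Noetherian, we may move $p_0$ so that all these submodules are equal. Call the
common value $U_v$.

Let $l\in L_v\cap\ZZ^n$. Comparing $p_0-u$ and $p_0-u+l$ for large $u$, we get
$e^{\delta_l}U_v=U_v$. The map $l\mapsto e^{\delta_l}g$ is polynomial for each
$g$, and $L_v\cap\ZZ^n$ is Zariski dense in $L_v$. Hence $U_v$ is stable under
$e^{\delta_l}$ and $\delta_l$ for all $l\in L_v$. Consequently $U^p=U_v$
whenever $p$ is supported in $\tau$ and $Ap\in Ap_0-\NN\tau$.

{\it Step 2.} We claim that
\begin{equation}\label{eq:germs}
N_{(q)}=(U_{v(q)})_0\qquad\text{for all $q$ with $Aq\in\Omega$.}
\end{equation}
By (G1), neither side changes when we replace $q$ by $q-e_j$, provided
$q_j\ne0$. By such steps we can make $q_j=0$ for $j\notin\sigma(q)$, and
subtract a large integer from each $q_j$ with $j\in\sigma(q)$. By
(\ref{eq:interior}), the resulting point satisfies the last condition of
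Step 1 for $v=v(q)$. This proves the claim.

{\it Step 3.} Let $p$ be any $v$-deep point, and let $l\in L$. By Lemma
\ref{lem:deep} and (\ref{eq:germs}), the localization of $U^p$ at $l$ is the
preimage of $(U_{v\vee l})_0$ under the isomorphism
$e^{\delta_l}\iota:(W_v)_l\to(W_{v\vee l})_0$. This does not depend on $p$.
Hence $U^p=U_v$.

By (\ref{eq:ops}), $U$ is stable under $\iota$ and the $\mu_j$; note that
$p_j=0$ for $j\notin\tau$. So $U$ is a subsystem. By (\ref{eq:germs}), the map
$N\mapsto U$ preserves and reflects inclusions.

{\it Step 4.} Conversely, let $U$ be a subsystem. Let $N_\gamma$ consist of
the $f\in M_\gamma$ whose germ at $q$ lies in $(U_{v(q)})_0$ for every $q$
with $Aq=\gamma$. By (G1) and (G2), $N=\bigoplus_\gamma N_\gamma$ is a
$D$-submodule. By Lemma \ref{lem:deep}, for a $v$-deep point $p$,
$$
\phi_p(N_{Ap})=\{g\in W_v\mid \iota g\in(U_{v\vee l})_l\text{ for all }l\in L\}.
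$$
This contains $U_v$. Let $g$ belong to it. Applying the $\mu_j$ with
$j\in\supp l$ shows that $(\prod_{j\in\supp l}\theta_j)g\in(U_v)_l$. The
product is a unit at $l$, so $g\in(U_v)_l$ for every $l$. Hence $g\in U_v$.
\qed

Let $\CC$ be the abelian category of subquotients of finite direct sums of the
$M_A(\beta)$ with $\beta\in\Omega$. For $N=N'/N''$ in $\CC$, put
$W(N)=U'/U''$, where $U'$ and $U''$ correspond to $N'$ and $N''$. Its
components are weight spaces of $N$. A $D$-linear map induces a morphism of
systems, as we see by applying Proposition \ref{prop:sub} to its graph. So $W$
is an exact functor that kills no nonzero object.

We use the following standard principle.
\begin{itemize}
\item[($*$)] Let $\mathcal F$ be an exact functor from $\CC$ to an abelian
category. Suppose that, for all $N$, every subobject of $\mathcal F(N)$ comes
from a subobject of $N$. Then $\mathcal F$ induces a fully faithful functor on
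the Serre quotient $\CC/\ker\mathcal F$.
\end{itemize}
Faithfulness is automatic. For fullness, the graph of a morphism
$\mathcal F(N)\to\mathcal F(N')$ is $\mathcal F(\Gamma)$ for some
$\Gamma\subset N\oplus N'$, and $\Gamma\to N$ is invertible in the quotient.
In particular, $W$ is fully faithful.

\begin{proposition}\label{prop:universal}
Let $\beta\in\Omega$ and $N\in\CC$. Then $\Hom_D(M_A(\beta),N)$ is isomorphic
to the space of families $f_v\in W_v(N)$, $v\in E(\beta)$, that satisfy
{\rm(\ref{eq:family})}.
\end{proposition}

\pf A morphism $\Phi:W(\beta)\to W(N)$ gives such a family, namely
$f_v=\Phi_v(1)$. The family determines $\Phi$, because
$$
\Phi_v(\theta^u)=\mu^uf_{v\vee u}\qquad(\theta^u\in J_v(\beta)).
$$
Conversely, given a family, use this formula to define linear maps
$J_v(\beta)\to W_v(N)$. They commute with $\iota$ and the $\mu_j$ by the first
condition in (\ref{eq:family}). They commute with the $\delta_l$ by the second
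condition and the Leibniz rule. In particular they are $R$-linear, so they
kill $\mm J_v(\beta)$ and define a morphism of systems.
\qed

\noindent{\bf Proof of Theorem \ref{thm:hom}.}
Apply Proposition \ref{prop:universal} to $N=M_A(\beta')$. It remains to bound
the degrees. For $v=(\tau,\lambda)\in E(\beta)$, choose $\sigma\in T$ with
$\bar\sigma=\tau$. Lemma \ref{lem:split} gives a graded idempotent morphism
$e$ of $R_v$ with image isomorphic to $Y_{\sigma,v}$, and $e(1)=1$. Hence
$f_v=\Phi_v(e(1))=ef_v$. By Lemma \ref{lem:free}, $eW_v(\beta')$ lies in
degrees at most $d$.
\qed

\begin{corollary}[\cite{Saito,ST}]
Two systems $M_A(\beta)$ and $M_A(\beta')$ are isomorphic if and only if
$\beta-\beta'\in\ZZ A$ and $E(\beta)=E(\beta')$.
\end{corollary}

\pf The set $E(\beta)$ determines $W(\beta)$. Conversely, $v\in E(\beta)$ if
and only if $\iota:W_v(\beta)\to W_{\one}(\beta)=\kk[L]$ is surjective.
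\qed

\section{Ranks and monodromy}

Let $T$, $Y$ and $\Lambda$ be as in Theorem \ref{thm:gen}. By Lemma
\ref{lem:split}, each $Y_\xi$ is the image of an idempotent morphism $e_\xi$
of $R_{v_\xi}$. Hence
$$
V(N)=\bigoplus_\xi e_\xi W_{v_\xi}(N)
$$
is an exact functor from $\CC$ to $\Lambda$-modules, and
$V(M_A(\beta))=V(\beta)$.

For a face $\tau$, let $\vol(\tau)$ be the volume of the convex hull of $0$
and the $a_j$ with $j\in\tau$, normalized by the lattice $\ZZ\tau$. By the
choice of $T$,
\begin{equation}\label{eq:vol}
\vol(\tau)=\sum_\sigma[\ZZ\tau:\ZZ\sigma],
\end{equation}
where $\sigma$ runs over the maximal simplices of $T|_\tau$.

We use Adolphson's theorem \cite[Corollary 5.20]{Adolphson}, which holds for
every $A$: if $\gamma\notin(\ZZ A\cap\QQ_{\ge0}A)+\kk\rho$ for all facets
$\rho$, then $\rank M_A(\gamma)=\vol(A)$. For a different formula for the rank
at arbitrary parameters, see Berkesch \cite{Berkesch}.

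\begin{proposition}\label{prop:rank}
For every $N\in\CC$ we have $\rank N=\dim V(N)$.
\end{proposition}

\pf For $v=(\tau,\lambda)$, choose a $v$-deep weight $\gamma$, and let
$\Delta_v$ be the quotient of $M_A(\gamma)$ by the submodule generated by the
$\partial_j$ with $j\notin\tau$. We first treat $N=\Delta_v$.

Since $\tau$ is a face, $\Delta_v$ is the external product of
$\kk[x_j\mid j\notin\tau]$ and the hypergeometric system of
$\{a_j\mid j\in\tau\}$ with parameter $\gamma$. Adolphson's theorem applies to
the latter, because $\gamma$ is $v$-deep. So $\rank\Delta_v=\vol(\tau)$.

By (\ref{eq:ops}), the elements $\partial_j$ correspond to the elements
$1\in W_{v\vee j}(\gamma)$. For $j\notin\tau$, these generate the subsystem
whose component at $w$ is the image of $R_w(>v)$. As
$E(\gamma)=\{w\mid w\ge v\}$, we obtain
$$
W_w(\Delta_v)=R_w^v/\mm R_w^v,\qquad V(\Delta_v)=Y^v/\mm Y^v .
$$
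By Lemma \ref{lem:free}, $\dim V(\Delta_v)$ counts the pairs $(\xi,\sigma)$
such that $\sigma$ is a maximal simplex of $T|_\tau$, $\supp\xi\subset\sigma$,
and $\sum_{j\in\sigma}\xi_ja_j\in\lambda$. For a given $\sigma$ there are
$[\ZZ\tau:\ZZ\sigma]$ such $\xi$. By (\ref{eq:vol}),
$\dim V(\Delta_v)=\vol(\tau)$.

For general $N$, we use induction on a lower set $Q$ outside which $W(N)$
vanishes. If $Q$ is empty, then $N=0$. Otherwise let $v=(\tau,\lambda)$ be
maximal in $Q$. For $j\notin\tau$, the operator $\theta_j=\mu_j\iota$ on
$W_v(N)$ factors through $W_{v\vee j}(N)=0$. So $W_v(N)$ is a finitely
generated $\kk[L_v]$-module. The $\delta_l$ with $l\in L_v$ act on it as
commuting, locally nilpotent operators satisfying the Leibniz rule. By
Taylor's formula, it is free with a finite basis $f_1,\dots,f_c$ killed by all
these $\delta_l$.

By Proposition \ref{prop:universal}, each $f_i$ defines a map
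$M_A(\gamma)\to N$, with the other members of the family equal to zero. This
map factors through $\Delta_v$. Now $W_v(\Delta_v)=\kk[L_v]$, and
$W_w(\Delta_v)=0$ unless $w\le v$. So the resulting map $\Delta_v^c\to N$ is
bijective at $v$, and the systems of its kernel and cokernel vanish outside
$Q\setminus\{v\}$. Both $\rank$ and $\dim V$ are additive, which completes the
induction.
\qed

\noindent{\bf Proof of Theorem \ref{thm:gen}.}
The rank formula is Proposition \ref{prop:rank}. That proposition also shows
that the exact functors $N\mapsto N^K$ and $N\mapsto V(N)$ have the same
kernel. We check that both satisfy the hypothesis of ($*$).

A submodule of $N^K$ is the localization of its preimage in $N$. Next, let
$V'\subset V(N)$ be a $\Lambda$-submodule. It is the sum of its components
$V'_\xi\subset W_{v_\xi}(N)$. Let $U$ be the subsystem that they generate. The
space $e_{\xi'}U_{v_{\xi'}}$ is spanned by the spaces
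$e_{\xi'}\varphi e_\xi V'_\xi$, where $\varphi$ runs over the morphisms
$R_{v_\xi}\to R_{v_{\xi'}}$. Each $e_{\xi'}\varphi e_\xi$ is an element of
$\Lambda$, so $e_{\xi'}U_{v_{\xi'}}=V'_{\xi'}$. By Proposition \ref{prop:sub},
$V'$ comes from a submodule of $N$.

Thus both functors induce fully faithful functors on the same quotient
category. Together with the case treated in Section 2, this proves the
theorem.
\qed

We next ask which elements of $E(\beta)$ survive over $K$. For $v\in\Pi$ put
$$
r(v)=\dim\bigl(\text{image of $Y^v$ in }Y_{\le v}/\mm Y_{\le v}\bigr),
$$
and call $v$ {\it visible} if $r(v)>0$. For instance, every $v_\xi$ is
visible. These numbers are twisted analogues of the sum of the coefficients of
a local $h^*$-polynomial \cite{Stanley92}, and invisibility is the analogue of
thinness in the sense of \cite{BKN}.

Adding a large multiple of $\sum_ja_j$ to a parameter gives a
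$\beta^+\in\Omega$ with $E(\beta^+)=\Pi$. Let $\nabla_v$ be the quotient of
$M_A(\beta^+)$ with
$$
W_w(\nabla_v)=(R_w)_{\le v}/\mm(R_w)_{\le v}.
$$
This space is $\kk[L_v]$ for $w\le v$ and zero otherwise.

\begin{lemma}\label{lem:simple}
The module $\nabla_v$ has a unique simple submodule $S_v$. The system $W(S_v)$
has for its component at $w$ the image of $R_w^v$, and $\rank S_v=r(v)$. Every
simple object of $\CC$ is isomorphic to some $S_v$. In particular, $r(v)$ does
not depend on $T$.
\end{lemma}

\pf The maps $\iota$ between nonzero components of $W(\nabla_v)$ are
identities. So a nonzero subsystem is nonzero at $v$. There it is an ideal of
$\kk[L_v]$ stable under the $\delta_l$, and hence contains $1$. The subsystem
generated by this element is therefore the unique simple one, and its
component at $w$ is the image of $R_w^v$. Its rank is $r(v)$ by Proposition
\ref{prop:rank}.

Let $N$ be simple, and let $v$ be maximal with $W_v(N)\ne0$. By the proof of
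Proposition \ref{prop:rank}, $N$ is a quotient of $\Delta_v$, and so is $S_v$.
The system $W(\Delta_v)$ is generated by $1$ at $v$, so each of its proper
subsystems vanishes at $v$. Hence $\Delta_v$ has only one simple quotient.
\qed

\begin{theorem}\label{thm:visible}
Suppose that $\one$ is visible, and let $\beta,\beta'\in\Omega$. If
$M_A(\beta)^K\simeq M_A(\beta')^K$, then $E(\beta)$ and $E(\beta')$ contain
the same visible elements.
\end{theorem}

\pf Put $\nabla=\nabla_{\one}$. The family $f_v=1$ defines a map
$c_\beta:M_A(\beta)\to\nabla$. Since $\one$ is visible, $\nabla$ has no
nonzero submodule of rank zero. By ($*$), every map
$M_A(\beta)^K\to\nabla^K$ therefore comes from a map $N\to\nabla$, where
$N\subset M_A(\beta)$ has full rank.

All maps $\iota$ in $W(\nabla)$ are identities, so a map $N\to\nabla$ is
determined by its component at $\one$. The ideal $W_{\one}(N)$ is $0$ or
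$\kk[L]$. The component is $\kk[L]$-linear and commutes with the $\delta_l$,
so it is a scalar. Thus $c_\beta^K$ spans $\Hom(M_A(\beta)^K,\nabla^K)$. It
follows that $c_\beta^K$ and $c_{\beta'}^K$ have the same image.

Consider the composite $M_A(\beta)\to\nabla\to\nabla_v$. If
$v\notin E(\beta)$, it is zero, since $E(\beta)$ has no element $\le v$. If
$v\in E(\beta)$, its image contains $S_v$. So for visible $v$, the composite
is nonzero over $K$ exactly when $v\in E(\beta)$.
\qed

\section{Normal case}

In this section we assume $\NN A=\ZZ A\cap\QQ_{\ge0}A$. For a facet $\rho$, we
normalize $F_\rho$ so that $F_\rho(\ZZ A)=\ZZ$. The poset $\Pi$ has at most
one element over each face, and it has one over a facet $\rho$ exactly when
$F_\rho(\Omega)=\ZZ$.

\begin{theorem}\label{thm:normal}
Let $A$ be normal. Suppose that $\one$ and the elements of $\Pi$ over facets
are visible. Then the following are equivalent for $\beta,\beta'\in\Omega$.
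\begin{enumerate}
\item $M_A(\beta)^K\simeq M_A(\beta')^K$.
\item $M_A(\beta)\simeq M_A(\beta')$.
\item For each facet $\rho$, $F_\rho(\beta)\in\NN$ if and only if
$F_\rho(\beta')\in\NN$.
\end{enumerate}
\end{theorem}

\pf As in \cite[Lemma 5.1]{Saito}, normality implies that $\NN A+\ZZ\tau$ is
cut out in $\ZZ A$ by the inequalities $F_\rho\ge0$ for the facets
$\rho\supset\tau$. So $(\tau,\lambda)\in\Pi$ belongs to $E(\beta)$ exactly
when $F_\rho(\beta)\in\NN$ for all these facets. Hence (3) implies (2), which
implies (1). By Theorem \ref{thm:visible}, (1) implies (3).
\qed

\begin{example}\rm
Let $A$ be normal and homogeneous, with $d\ge3$ and $\Omega=\ZZ A$. Suppose
that the convex hull of $A$ and each of its facets contain a point of $A$ in
their relative interiors. Then Theorem \ref{thm:normal} applies.

Indeed, choose $T$ using every point of $A$. Let $a_j$ be interior to such a
face $\tau$, and put $v=(\tau,\ZZ\tau)$. In the summand $Y_0$ of the zero
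sector, $\theta_j$ has label $v$. It is nonzero in
$(Y_0)_{\le v}/\mm(Y_0)_{\le v}$, because a linear form that vanishes on the
other points of $\tau$ also vanishes on $a_j$. So $v$ is visible.

In particular, let $A$ consist of the exponents of all monomials of degree
$e\ge d$ in $d\ge3$ variables. The parameters in $\ZZ A$ then give exactly
$2^d$ monodromy representations, distinguished by the set
$\{i\mid\beta_i\ge0\}$.
\end{example}

\section{Simplicial case}

In this section we assume that the cone is simplicial, with rays spanned by
$a_1,\dots,a_d$. We do not assume normality. For $\beta\in\Omega$, define a
directed graph $\Gamma(\beta)$ as follows.
\begin{itemize}
\item The vertices are the pairs $(v,u)$, where $v$ is visible and
$u\subset\{1,\dots,d\}$ is minimal with $v\vee u\in E(\beta)$.
\item There is an arrow $(v,u)\to(w,u')$, marked with $u'\setminus u$, when
$u\subset u'$ and $v\le w\vee(u'\setminus u)$.
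\end{itemize}

\begin{theorem}\label{thm:simplicial}
For $\beta,\beta'\in\Omega$, we have $M_A(\beta)^K\simeq M_A(\beta')^K$ if and
only if there is an isomorphism $\Gamma(\beta)\simeq\Gamma(\beta')$ that
preserves the first entries of the vertices and the marks of the arrows.
\end{theorem}

\pf Apply Lemma \ref{lem:split} to the triangulation with the single maximal
simplex $\{1,\dots,d\}$. It shows that $Z_v=\kk[\theta_1,\dots,\theta_d]$,
with the label $v\vee u$ on $\theta^u$, is the image of an idempotent morphism
$e_v$ of $R_v$. As a $B$-module, $Z_v$ is free on the element $1$.

By Lemma \ref{lem:simple}, $e_vW_v(S_w)$ is $\kk$ for $v=w$ and zero
otherwise. Hence the exact functor
$V'(N)=\bigoplus_{v\text{ visible}}e_vW_v(N)$ kills exactly the objects of
rank zero. The proof of Theorem \ref{thm:gen} therefore applies with
$Z=\bigoplus_{v\text{ visible}}Z_v$ in place of $Y$.

The morphisms $Z_v\to Z_w$ are spanned by the multiplications by the monomials
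$\theta^b$ with $v\le w\vee b$. The space $V'(M_A(\beta))$ has a basis indexed
by the vertices $(v,u)$, given by the minimal generators of the ideals
$Z_v(E(\beta))$. The monomial $\theta^b$ sends $(v,u)$ to $(w,u')$ if
$\theta^b\theta^u=\theta^{u'}$ for a vertex $(w,u')$, and to zero otherwise.
So an isomorphism of marked graphs gives an isomorphism of modules.

For the converse we argue as in the theory of graded Artin algebras \cite{GG}.
Grade both modules by $\ZZ^d$, giving $(v,u)$ the degree $u$. They are the
direct sums of the graded submodules spanned by the connected components of
the graphs. A homogeneous map sends each vertex to a multiple of a vertex with
the same first entry, or to zero. Hence the endomorphisms of degree zero of a
component are scalars.

Suppose that the modules are isomorphic, and let $C$ be a component of the
first. The identity of $C$ is a sum of composites $C\to C'\to C$ of
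homogeneous maps of opposite degrees, where $C'$ runs over the components of
the second. One of these composites is a nonzero scalar. Then $C$ is a graded
summand of a shift of $C'$, and hence equals that shift. This gives an
isomorphism between the marked graphs of $C$ and $C'$. Cancel $C$ and $C'$ by
the Krull--Schmidt theorem, and repeat.
\qed

\begin{example}[Monomial curves]\label{ex:curve}\rm
Let $a_j={}^t(1,i_j)$, where $0=i_1<\dots<i_n$ are relatively prime and
$i_n\ge2$. Here the rays are spanned by $a_1$ and $a_n$. For $\Omega=\ZZ^2$ we
have $\Pi=\{o,\rho_1,\rho_n,\one\}$, where $o$ lies over the origin and
$\rho_1,\rho_n$ lie over the rays.

The triangulation with one maximal simplex gives
$Y=Z_o\oplus Z_{\one}^{\,i_n-1}$. So the visible elements are $o$ and $\one$.
Each graph has the vertex $(\one,\emptyset)$. Its other vertices, and its
arrows other than loops, are as follows.
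$$
\begin{array}{l|l|l}
E(\beta)&\text{other vertices}&\text{arrows}\\ \hline
\Pi&(o,\emptyset)&(o,\emptyset)\to(\one,\emptyset)\\
\{\rho_1,\one\}&(o,\{1\})&\text{none}\\
\{\rho_n,\one\}&(o,\{n\})&\text{none}\\
\{\one\}&(o,\{1,n\})&(\one,\emptyset)\to(o,\{1,n\})\\
\{\rho_1,\rho_n,\one\}&(o,\{1\}),\ (o,\{n\})&\text{none}
\end{array}
$$
These are the five classes of \cite[Section 6]{Saito}; the last consists of
the holes, if there are any. The second and third classes have the same
monodromy representation, and there is no other coincidence.
\end{example}

\section{Final remark}

One might hope to classify the monodromy simply by comparing the sets
$E_\tau(\beta)$ on a suitable part of $\Pi$. Example \ref{ex:curve} shows that
this is impossible in general. Its second and fourth rows differ only at
$\rho_1$ and have different monodromy. Its second and third rows also differ
at $\rho_1$, but have the same monodromy.

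Theorem \ref{thm:gen} covers all cases, but its criterion is one of linear
algebra. We have reduced it to combinatorics for simplicial cones, and for
normal $A$ under the hypothesis of Theorem \ref{thm:normal}. We do not know a
purely combinatorial form of it for arbitrary cones.

\end{document}
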